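# Compactifying moduli spaces by bundles on blowups

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

The aim of this paper is to compactify the moduli space of stable bundles on a compact complex surface $X$ using only vector bundles on smooth blowups of $X$. By [D] and [B1], quasi-stable bundles (direct sums of stable bundles of equal slope) correspond to Hermitian-Einstein connections. Their moduli space $\mathcal M$ fails to be compact because curvature can concentrate at points. Buchdahl's proposal in [B2] and [B3] was to absorb this curvature by blowing up.

It is shown in [B2] that a sequence of stable bundles has a subsequence whose Hermitian-Einstein connections converge smoothly after suitable blowups, provided that the weak limit is stable, or that the rank is $2$ and $b_1(X)$ is even. In [B3], bundles on blowups are identified when they have a common pull-back, giving a space $\overline{\mathcal M}\supset\mathcal M$. The main theorem there (Theorem 6.4; all numbering is that of the arXiv version) asserts that $\overline{\mathcal M}$ is compact in rank $2$ when $b_1(X)$ is even, that it is compact and Hausdorff when semi-stability implies stability, and that $\mathcal M$ is dense when $\deg K_X<0$.

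There is a real gap between convergence of subsequences and a compactification. The limit of a sequence depends on the points blown up, and two choices cannot be reconciled on a joint blowup, because the order of two blowups matters when their centres collide. In fact $\overline{\mathcal M}$ is in general neither Hausdorff nor compact, even in rank $2$ on $\mathbb P_2$ (Proposition 5.1), so the theorem just quoted needs correction.

The main result here, Theorem 4.2, is that *the points to be blown up can be chosen as a continuous function of the bundle, over the whole of $\mathcal M$, so that the Hermitian-Einstein connections on the blowups have uniformly bounded curvature*. Taking the closure gives a compact metrisable space, containing $\mathcal M$ as a dense open set, whose points are quasi-stable bundles on smooth blowups of $X$. When $b_1(X)$ is even this holds in every rank, with strictly semi-stable bundles allowed and no condition on $K_X$. When $b_1(X)$ is odd it holds under the hypothesis made in [B3]. The word "continuous" cannot be replaced by "holomorphic" (Proposition 5.2).

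The other compactifications by vector bundles known to me, those of Timofeeva [T] and of Markushevich, Tikhomirov and Trautmann [MTT], use reducible surfaces at the boundary. The induction on lost charge, the transfer of a concentrated bundle to a rational surface, and the use of pseudoconcavity to compare limits are taken from [B2]. Describing an instanton by its jumping lines is also an established idea; see [H]. The new observation is that the horizontal jumping lines can be bent by a multiple of the squared equation of the vertical ones, and that a continuously ordered set of blowups then pulls them apart.

Notation is fixed in §1. Weak limits on a surface and on a blowup are compared in §2. The local construction is given in §3 and made global in §4. The two counterexamples are in §5.

## 1. Preliminaries.

Fix a compact complex surface $X$, a $\bar\partial\partial$-closed positive $(1,1)$-form $\omega$, and a unitary bundle $E_{\rm top}$ of rank $r$. The *charge* of an $r$-bundle is $C(E)=(c_2-\frac{r-1}{2r}c_1^2)(E)$. Put $C=C(E_{\rm top})$ and $K=\lfloor C\rfloor$. Let $\mathcal M$ be the space of quasi-stable holomorphic structures on $E_{\rm top}$ up to isomorphism, taken to have degree $0$ if $b_1(X)$ is odd. It carries the smooth topology of Hermitian-Einstein connections modulo gauge. In §§1–4 the following is assumed.

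**(1.1)** *Either $b_1(X)$ is even, or every semi-stable $r$-bundle on $X$ with first Chern class $c_1(E_{\rm top})$ and charge at most $C$ is stable.*

For semi-stable $F$, let $\Sigma(F)$ be the sum of the double duals of its Jordan-Hölder factors. The following facts are from [B3, §1 and Propositions 2.9, 3.4]. Here $\pi$ is the blowup of a surface at one point, and $\omega_t=\pi^*\omega+t\sigma$, where $\sigma$ represents minus the exceptional curve.

* **(F1)** Stability is open in the metric. If $F$ is semi-stable of rank at most $r$, then $0\le C(\Sigma(F))\le C(F)$. If $A\subset F$ is saturated and has the same slope, then $A$ and $F/A$ have charge at most $C(F)$, and $\zeta={\rm rk}(A)c_1(F)-{\rm rk}(F)c_1(A)$ satisfies $-\zeta^2\le r^3C(F)$.
* **(F2)** A bundle $F$ on the blowup satisfies $C((\pi_*F)^{**})\le C(F)$. If equality holds and $c_1(F)$ is a pull-back, then $F$ is a pull-back.
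* **(F3)** A bundle $E$ is stable if and only if $\pi^*E$ is $\omega_t$-stable for all small $t>0$. If $F$ is $\omega_t$-stable for all small $t>0$, then $\pi_*F$ is semi-stable.

Ordered $n$-fold blowups of $X$ are parameterised by a compact connected complex manifold $P_n$, as in [K]. Here $P_0$ is a point, $P_1=X$, and $P_{n+1}$ is the blowup of $P_n\times_{P_{n-1}}P_n$ along the diagonal. The fibre $X_b$ of $P_{n+1}\to P_n$ is the blowup corresponding to $b$. All blowing-down maps are written $\pi$.

Choose a Chern form $\sigma_n$ for minus the exceptional divisor of $P_{n+1}$, positive on the exceptional lines. If the weights $\alpha_n>0$ decrease fast enough, then $\omega_b=\pi^*\omega+\sum_{j\le n}\alpha_j\sigma_j$ is a smooth family of positive $\bar\partial\partial$-closed forms on the surfaces $X_b$. Call a bundle on $X_b$ *admissible* if it has rank $r$, first Chern class $\pi^*c_1(E_{\rm top})$, charge at most $C$, and degree $0$ when $b_1(X)$ is odd.

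**Lemma 1.2.** *The weights can be chosen so that the following hold for admissible bundles whenever $b'\in P_{n'}$ lies over $b\in P_n$.*

(a) *$E$ is quasi-stable on $X_b$ if and only if $\pi^*E$ is quasi-stable on $X_{b'}$.*

(b) *If $E'$ is quasi-stable on $X_{b'}$, then $\pi_*E'$ is semi-stable on $X_b$, and $E'$ remains quasi-stable for nearby weights.*

**Proof:** Suppose $b_1(X)$ is even, so that degrees are topological. Given $\alpha_1,\dots,\alpha_{n-1}$, let $\omega_t$ be the form with last weight $t\in[0,t_0]$, where $t_0$ is small. By the Hodge index theorem, only finitely many integral $(1,1)$-classes $\zeta$ with $-\zeta^2\le r^3C$ are orthogonal to some $\omega_t$. This set does not depend on the point of $P_n$. Choose $\alpha_n$ so small that any such class orthogonal to one $\omega_t$ with $0<t\le\alpha_n$ is orthogonal to all of them.

By (F1), stability of a bundle of rank at most $r$ and charge at most $C$ is then independent of $t\in(0,\alpha_n]$. Likewise the Jordan-Hölder factors of a semi-stable one have equal slopes for every $t$. Part (a) and the first half of (b) follow from (F2) and (F3), one blowup at a time. By descending induction on $j$, the class $\zeta$ of a stable summand of $E'$ is orthogonal to every $\sigma_j$, which gives the second half.

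If $b_1(X)$ is odd, there are line bundles with $c_1=0$ of every real degree [B3, §6]. Suppose that an admissible bundle had a subsheaf of intermediate rank. Filter its direct image on $X$ so that the quotients are torsion-free and have no such subsheaves. Twist their double duals to have equal slopes and take the direct sum. The result contradicts (1.1). Thus admissible bundles are stable for every metric. $\square$

Fix such weights. Let $\mathcal U_n$ be the space of triples $(b,E,Z)$, where $b\in P_n$, $E$ is an admissible quasi-stable bundle on $X_b$, and $Z$ is an effective $0$-cycle of degree $|Z|=C-C(E)\le K$. With the Uhlenbeck topology it is compact and metrisable ([U1], [U2], [DK, §4.4]).

Convergence of bundles to $(b,E,Z)$ means smooth convergence of the connections off ${\rm supp}\,Z$ after gauge transformations. The multiplicity of a point in $Z$ is the second Chern number of the bundles over a small ball about it, relative to the boundary trivialisation supplied by $E$.

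Let $\mathcal M_n\subset\mathcal U_n$ be the open set where $Z=0$. Its topology is that of smooth convergence, and $\mathcal M_0=\mathcal M$. For $\nu\in\mathcal M$ and $b\in P_n$, write $\nu[b]\in\mathcal M_n$ for the pull-back of $\nu$ to $X_b$.

The *level* of a point of $\mathcal U_n$ is the pair $(|Z|,-\#\,{\rm supp}\,Z)$, ordered lexicographically. There are at most $K(K+1)/2$ non-zero levels. In a limit $|Z|$ can only increase, and if it does not, the connections converge smoothly and points of $Z$ can only merge. Hence the level is upper semi-continuous, and on a set of constant level both the connection and ${\rm supp}\,Z$ vary continuously.

## 2. Comparison of weak limits.

When a weak limit is reducible, the Hermitian-Einstein metrics on a bundle and on its pull-back need not be uniformly comparable. A version of Kuranishi's slice provides trivialisations adapted to both.

Let $Y$ be one of the surfaces $X_b$. Let $\Omega$ be the complement of finitely many open coordinate bidiscs with disjoint closures, called *holes*. Write $\|\cdot\|_s$ for the Sobolev $L^2_s(\Omega)$ norm. Sections of any holomorphic bundle on $Y$ satisfy
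$$\|u\|_6\le c\,(\|\bar\partial u\|_6+\|u\|_0).\tag{2.1}$$
Away from the holes this is the usual elliptic estimate. Near a hole, trivialise and cut off, so that $u$ is a function of bounded support outside a bidisc in $\mathbb C^2$. That region is swept out by horizontal and vertical lines missing the bidisc. The Cauchy formula on these lines bounds the $L^2$ norm of each derivative of $u$ by that of the same derivative of $\bar\partial u$.

Let $E$ be a holomorphic hermitian bundle on $Y$. Consider complex structures $J$ close to that of $Y$ and equal to it on a fixed neighbourhood of the closed holes. Identify their $(0,1)$-forms by projection, and let $\bar\partial_J$ be the $(0,1)$-part of the connection on $E$.

If $F$ is a holomorphic bundle on $(\Omega,J)$ and $\iota\colon E\to F$ is a smooth isomorphism, write $\iota^*\bar\partial_F=\bar\partial_J+a$. Call $\iota$ a *marking* if $\|a\|_6<\delta$, for a constant $\delta$ to be fixed. A sequence $F_i$ *converges to $E$ on $\Omega$* if the complex structures converge to that of $Y$ and there are isomorphisms $\iota_i$ with $a_i\to0$ smoothly. None of these maps is required to be unitary.

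**Lemma 2.2.** *Let $E$ be Hermitian-Einstein. For $\delta$ small and $J$ close enough, each marking $\iota$ has a correction $\hat\iota=\iota(1+v)$ with the following properties. The section $v\in L^2_6$ depends continuously on $(J,a)$ and vanishes when $a=0$. For any two markings $\iota,\iota'$ of the same bundle, $\hat\iota^{-1}\hat\iota'\in{\rm Aut}\,E$.*

**Proof:** Let $G$ be the Banach algebra of sections $u$ of ${\rm End}\,E$ with $u$ and $\bar\partial u$ in $L^2_6$. By interior regularity, $\bar\partial_J\colon G\to L^2_6$ is bounded and depends continuously on $J$. By (2.1), $\bar\partial$ has closed range. By Hartogs' theorem its kernel is $\mathfrak g=H^0(Y,{\rm End}\,E)$, which consists of parallel sections and is closed under adjoints.

Define the norms using the connection, and let $\Pi$ be the orthogonal projection onto the range of $\bar\partial$. Then $\ker\Pi$ is preserved by left and right multiplication by $\mathfrak g$. The implicit function theorem gives a unique small $v\in\mathfrak g^\perp\subset G$ for which
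$$\hat a=(1+v)^{-1}\big(\bar\partial_Jv+a(1+v)\big)$$
lies in $\ker\Pi$.

For two markings, $u=\hat\iota^{-1}\hat\iota'$ satisfies $\bar\partial_Ju=u\hat a'-\hat au$. Write $u=u_0+u_1$ with $u_0\in\mathfrak g$ and $u_1\in\mathfrak g^\perp$. Applying $\Pi$ removes every term containing $u_0$, leaving
$$\Pi\bar\partial_Ju_1=\Pi(u_1\hat a'-\hat au_1).$$
Hence $\|u_1\|_G\le c'\delta\|u_1\|_G$, and so $u_1=0$ if $\delta$ is small. $\square$

**Lemma 2.3.** *If a sequence converges on $\Omega$ to two quasi-stable bundles $E,E'$ of the same slope, then $E\simeq E'$.*

**Proof:** Give $E$ and $E'$ their Hermitian-Einstein metrics, and put $g_i=\iota_i'^{-1}\iota_i$. By (2.1), a subsequence of suitable multiples of $\Lambda^pg_i$ converges uniformly to a non-zero holomorphic map $\phi_p\colon\Lambda^pE\to\Lambda^pE'$, for each $p$. This map extends over $Y$, and it is parallel because the slopes agree.

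At a point of $\Omega$, diagonalise $g_i$ using orthonormal bases, with entries $\lambda_1\ge\dots\ge\lambda_r>0$. Assume that the bases and the ratios $\lambda_{j+1}/\lambda_j$ converge. Let $H,H'$ be the holonomies of $E,E'$ round a loop in $\Omega$, written in the limiting bases.

Suppose that $H$ and $H'$ preserve the span of the first $p$ basis vectors $e_1,\dots,e_p$ and agree there, as is the case for $p=0$. Restrict $\phi_{p+1}$ to $e_1\wedge\dots\wedge e_p\wedge\langle e_{p+1},\dots,e_r\rangle$. This gives $DH=H'D$ on $\langle e_{p+1},\dots,e_r\rangle$, where $D={\rm diag}(\lim\lambda_j/\lambda_{p+1})_{j>p}$. Then $H^{-1}D^2H=D^2$, so $H$ commutes with $D$, and $H=H'$ on the range of $D$. Thus $p$ can be increased, and eventually $H=H'$. The bundles are therefore isomorphic on $\Omega$, and hence on $Y$. $\square$

**Proposition 2.4.** *Let $\nu_i\in\mathcal M$, and let $b_i'\in P_{n'}$ lie over $b_i\in P_n$. Suppose that $\nu_i[b_i]\to(b,E,Z)$ and $\nu_i[b_i']\to(b',E',Z')$. Then the second limit determines the first, and $|Z'|\le|Z|$. If $|Z'|=|Z|$, then $E'\simeq\pi^*E$ and $\pi_*Z'=Z$.*

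**Proof:** The bundle $F=(\pi_*E')^{**}$ is semi-stable. Place holes about the points of $Z$ and $\pi_*Z'$, the centres of $\pi$, and the singular points of a Jordan-Hölder filtration of $F$. The sequence converges to $F$ on $\Omega$. Split the filtration smoothly there, and rescale the summands so that the off-diagonal terms of $\bar\partial_F$ tend to zero. If the rescaling is slow enough, this shows that the sequence also converges to $\Sigma(F)$. By Lemma 2.3, $E\simeq\Sigma(F)$, so $C(E)\le C(F)\le C(E')$.

By Lemma 2.2, the two sequences of markings by $E$ differ by automorphisms of $E$ and by maps close to the identity. They therefore give homotopic trivialisations on the boundary of each hole. It follows that the multiplicity of $Z-\pi_*Z'$ in a hole is the second Chern number of $E'$ over its preimage, relative to the trivialisation from $\Sigma(F)$. This number depends only on $E'$.

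If $C(E)=C(E')$, then $E'=\pi^*F$ by (F2). By Lemma 1.2, $F$ is quasi-stable, so $F\simeq E$ and these Chern numbers vanish. $\square$

Thus blowing up never raises the level. If the level is unchanged, $\pi$ maps ${\rm supp}\,Z'$ bijectively onto ${\rm supp}\,Z$. The case $Z=0$ shows that $(\nu,b)\mapsto\nu[b]$ is continuous. A related comparison, for flat families of sheaves, is made in [BTT].

## 3. Jumping lines and blowups.

Assume $K\ge1$, and put $d=2K$ and $m=d^2$. The roots of a polynomial cannot be ordered continuously. The next lemma is the substitute which is needed.

**Lemma 3.1.** *Let $\Theta$ be a small convex neighbourhood of $x^d$ among monic polynomials of degree $d$. There are continuous functions $x_1,\dots,x_m$ of $(\theta,\epsilon)\in\Theta\times(0,1]$, with $|x_j|\le 3/2$, such that $g(x)=-\prod_j(x-x_j)$ satisfies*
$$g\equiv\epsilon\pmod\theta,\qquad\text{and}\qquad g=1-\theta^d\ \text{ when }\epsilon=1.$$

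**Proof:** For each $d$-th root of unity $\zeta$, consider the open set of $(\theta,\epsilon)$ for which the segment $[\epsilon,1]\zeta$ contains no critical value of $\theta$. These sets cover, since $\theta$ has at most $d-1$ critical values. Take a subordinate partition of unity $\psi_\zeta$, and put $s_\zeta=\epsilon^{\psi_\zeta}$.

The roots of $\theta-\zeta$ are simple and can be labelled continuously over $\Theta$. Continuation along the segment labels the roots of $\theta-s_\zeta\zeta$ continuously, since $s_\zeta=1$ off the support of $\psi_\zeta$. Let the $x_j$ be all these roots. Then $g=-\prod_\zeta(\theta-s_\zeta\zeta)$, which is congruent to $\prod s_\zeta=\epsilon$. $\square$

To treat all degenerating sequences together, let $S$ be the Stone-Čech compactification of $\mathcal M$. If $U\subset S$ is open, every continuous map from $U\cap\mathcal M$ to a compact metrisable space extends over $U$, and such maps will be extended without comment. Each argument below involves only finitely many open sets and maps to metrisable spaces. The notation $\nu_i\to\xi$, for $\nu_i\in\mathcal M$, means convergence as tested by these. Every $\xi\in S$ is a limit in this sense.

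A continuous map $b\colon\mathcal M\to P_n$ thus gives a map $S\to\mathcal U_n$, written $\xi\mapsto(b_\xi,E_\xi,Z_\xi)$, which extends $\nu\mapsto\nu[b(\nu)]$. The *level of $b$* is the largest level attained. It is attained on a compact set $\Gamma(b)\subset S$.

A *framed point* of $X_b$ is a point together with a unitary basis of its tangent space. Let $P_n^+$ be the compact manifold of pairs $(b,c)$ with $c$ a framed point. By a partition of unity, choose holomorphic coordinates centred at $c$, adapted to the basis and varying smoothly over $P_n^+$. Divide them by a small scale $\tau$ to obtain coordinates $(x,y)$ near $\overline\Delta_6$, where $\Delta_t=\{|x|,|y|<t\}$.

The *standard blowup at $c$* is the blowup of the points $(x,0)$ with $x^m=1$, ordered as in Lemma 3.1 for $(\theta,\epsilon)=(x^d,1)$. A framed point which is not a centre lifts to a blowup, its basis being orthonormalised.

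**Proposition 3.2.** *Let $b\colon\mathcal M\to P_n$ have level $\ell\ne0$, and let $(b,c)\colon U\to P_n^+$ be a continuous lift over an open set $U\subset S$. Let $\Gamma_0\subset\Gamma(b)\cap U$ be compact, with $c_\xi\in{\rm supp}\,Z_\xi$ for all $\xi\in\Gamma_0$. For every sufficiently small $\tau$ there is a continuous lift $(b',c')\colon U\to P^+_{n+m}$ of $b$ with the following properties.*

(a) *Over $U\cap\mathcal M$ it is homotopic, through lifts of $b$, to the standard blowup at $c$ with marked point $c$. The homotopy is constant outside a compact subset of $U$, and the new centres and the marked point remain over $\Delta_2$.*

(b) *If $b'$ has level $\ell$ at $\xi\in U$, then $\xi\notin\Gamma_0$, and $c'_\xi\in{\rm supp}\,Z'_\xi$ if and only if $c_\xi\in{\rm supp}\,Z_\xi$.*

**Proof:** Write $\Gamma=\Gamma(b)$. The construction takes place on a neighbourhood $O\subset U$ of $\Gamma_0$, which will be shrunk several times.

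*Step 1: trivialisations on a shell.* Put $W=\overline\Delta_5\setminus\Delta_2$ and fix $w_0\in W$. The connections on $E_\xi$ for $\xi\in\Gamma_0$ form a compact family. For small $\tau$ they are therefore uniformly as close to flat on $\overline\Delta_6$ as desired, and $\overline\Delta_6$ meets ${\rm supp}\,Z_\xi$ only at the origin.

For $\xi\in\Gamma_0$, apply Lemma 2.2 to $E_\xi$, taking as holes $\Delta_2$ and small bidiscs about the other points of $Z_\xi$. For $\nu\in S$ near $\xi$, identify the surfaces by diffeomorphisms which depend continuously on $\nu$, match the coordinates $(x,y)$, and are holomorphic near the other holes. Then $E_\nu$ has a unitary marking $\iota$ under which its connection is close to that of $E_\xi$.

Let $p(w)$ be parallel transport in $E_\xi$ from $w_0$ to $w$ along two radii. Consider the maps
$$\hat\iota(w)\,p(w)\,\hat\iota(w_0)^{-1}\colon\ E_\nu|_{w_0}\to E_\nu|_w,\qquad w\in W.$$
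Since $p$ commutes with ${\rm Aut}\,E_\xi$, these are the same for every marking, unitary or not. Combine finitely many of them by a partition of unity in $\nu$, to obtain $\gamma_\nu(w)$ for $\nu\in O$. Then $\gamma_\nu(w_0)=1$ and the covariant derivative of $\gamma_\nu$ is $C^1$-small, since both conditions are convex. So $\gamma_\nu$ is a nearly holomorphic trivialisation over $W$.

Independence of the marking has the following consequence. Suppose that $\nu_i\to\nu\in O$. Let $\iota_i\colon E_\nu\to E_{\nu_i}$ be *any* smooth isomorphisms, defined off ${\rm supp}\,Z_\nu$ and a compact subset of $\Delta_2$, under which the $\bar\partial$-operators converge. Composing $\iota_i$ with a marking of $E_\nu$ gives a marking of $E_{\nu_i}$ for large $i$. Hence
$$\iota_i^{-1}\,\gamma_{\nu_i}\,\iota_i(w_0)\to\gamma_\nu\quad\text{in }C^2(W).\tag{3.3}$$

Shrink $O$ so that the following hold. For $\xi\in\Gamma\cap O$, the connection is nearly flat on $\Delta_6$, and $Z_\xi$ has just one point $(x_\xi,y_\xi)$ there, close to the origin. For $\nu\in\mathcal M\cap O$, the second Chern number of $E_\nu$ on $\Delta_2$ relative to $\gamma_\nu$ is a locally constant integer $k$ with $1\le k\le K$.

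*Step 2: transfer to the quadric.* In the frame $\gamma_\nu$ the $\bar\partial$-operator is $\bar\partial+a_1d\bar x+a_2d\bar y$, with $a_1,a_2$ small in $C^1$. On $\{|x|\le5,\ 3\le|y|\le5\}$, let $I_x$ and $I_y$ be the Cauchy transforms in the two variables. Solve in turn
$$M_1=1-I_x(a_1M_1),\qquad M_2=1-I_y(a_2'M_2),\qquad\text{where }a_2'=M_1^{-1}(\partial_{\bar y}+a_2)M_1.$$
The solutions are unique and close to $1$. By integrability $a_2'$ is holomorphic in $x$, so $\gamma_\nu M_1M_2$ is a holomorphic frame. Use it to extend $E_\nu|_{\Delta_5}$ to a bundle $V$ on $\{|x|<5\}\times\mathbb P_1$, trivialised near $y=\infty$.

On a vertical line with $|x|\ge2$, the bundle $V$ is a small deformation of the trivial bundle, and so is trivial. On every vertical line where $V$ is trivial, let $f_\nu$ be the holomorphic frame agreeing with the given one at $y=\infty$. It is close to $\gamma_\nu$ where $|x|\ge2$. Use it to extend $V$ over $\mathbb P_1\times\mathbb P_1$.

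For $\xi\in\Gamma\cap O$ all vertical lines are trivial, so $f_\xi$ is a holomorphic frame on $\Delta_5$. The operations above are continuous and commute with constant changes of frame. In the situation of (3.3), therefore,
$$\iota_i^{-1}\,f_{\nu_i}\,\iota_i(w_0)\to f_\nu\quad\text{uniformly on }\{|x|=3,\ |y|\le2\}.\tag{3.4}$$

For $\nu\in\mathcal M\cap O$ one has $c_1(V)=0$ and $c_2(V)=k$, and $V$ is also trivial on horizontal lines with $|y|\ge2$. If $\rm pr$ is the projection to the $x$-line, then $R^1{\rm pr}_*V(0,-1)$ has length $k$ by Riemann-Roch. Let $\chi(x)$ be the monic polynomial of degree $k$ defining its divisor. Define $\eta(y)$ in the same way from the other projection. These polynomials are continuous in $\nu$, because their divisors are locally cut out by determinants of continuously varying matrices.

The exact sequence $0\to{\rm pr}_*V\to V|_{y=\infty}\to R^1{\rm pr}_*V(0,-1)$ shows that $\chi f_\nu$ is holomorphic. By relative duality $V^*$ has the same polynomial $\chi$, so $\chi f_\nu^{-1}$ is holomorphic as well.

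As $\nu_i\to\xi\in\Gamma\cap O$, the bundles $V$ converge to a trivial bundle on lines missing $(x_\xi,y_\xi)$. So the roots of $\chi$ tend to $x_\xi$ and those of $\eta$ tend to $y_\xi$. After shrinking $O$, all these roots are as small as desired.

*Step 3: jumping discs.* Consider a holomorphic graph $y=h(x)$ over $|x|\le3$, with $|h|\le2$. Call it *jumping* if $E_\nu$ has a non-zero holomorphic section over it of the form $f_\nu\,q/\chi$, where $q(x)$ is a vector of polynomials of degree less than $k$. If $y_j$ is a root of $\eta$, then $y=y_j$ is jumping, since $V$ has a non-zero section on that line vanishing at $x=\infty$.

*Whether a graph is jumping depends only on $h$ modulo $\chi^2$.* Indeed, suppose $h\equiv h'$. Near a point of the graph over a root of $\chi$, express a holomorphic frame of $E_\nu$ as $f_\nu B$. Both $\chi B$ and $\chi B^{-1}$ are holomorphic. So $B(x,h'(x))-B(x,h(x))$ is divisible by $\chi$, and $B(x,h(x))^{-1}B(x,h'(x))$ is holomorphic. By symmetry so is its inverse. The same meromorphic vectors therefore represent holomorphic sections over the two graphs.

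Now let $\nu_i\to\xi\in\Gamma\cap O$. Let $b_i'$ be obtained from $b(\nu_i)$ by $m$ blowups over a fixed compact subset of $\Delta_2$, and suppose that $\nu_i[b_i']$ has a limit $(b',E',Z')$ of level $\ell$.

**(3.5)** *If lifts of jumping discs for $\nu_i$ converge to a disc $D\subset X_{b'}$, then $D$ meets ${\rm supp}\,Z'$.*

To prove this, note that $E'\simeq\pi^*E_\xi$ by Proposition 2.4. Hence (3.4) applies to the isomorphisms $\iota_i$ which realise the convergence on the blowups. If $D$ misses ${\rm supp}\,Z'$, the $\bar\partial$-operators on the discs converge. The frame $f_\xi$ on $D$ is then a uniform limit of holomorphic frames $t_i$, and by (3.4), $f_{\nu_i}\iota_i(w_0)=t_i(1+o(1))$ on $|x|=3$.

The non-zero function $\varphi_i=\iota_i(w_0)^{-1}q_i/\chi_i$ has only negative Fourier modes on this circle. But $(1+o(1))\varphi_i$ represents a holomorphic section in the frame $t_i$, so it has none. The two functions are thus orthogonal in $L^2$, which is impossible for large $i$.

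*Step 4: separating the discs.* Let $y_1,\dots,y_k$ be the roots of $\eta$ and $y_*$ their mean. Put
$$\rho=\max_j|y_j-y_*|,\qquad\theta=\chi^2x^{d-2k},\qquad\Lambda=5^m.$$
It can be assumed that $\theta\in\Theta$, and that $\Lambda\rho$ and $\Lambda|y_*|$ are small.

Given ${\bf x}=(x_1,\dots,x_m)$ with $|x_j|\le3/2$, put $g=-\prod(x-x_j)$, so that $|g|\le\Lambda$ on $|x|\le3$. Let $b'(\nu,{\bf x})$ be obtained by blowing up in turn the points $x=x_j$ of the proper transform of the line $y=y_*$. This surface has a chart $(x,u)$ in which
$$y=y_*+u\,g(x).$$
The discs $D_u=\{|x|\le3\}\times\{u\}$ with $|u|\le1/\Lambda$ are pairwise disjoint. They vary continuously with all the data, even when centres coincide.

For $\epsilon\ge0$, let $R(\nu,\epsilon)$ be the set of ${\bf x}$ with $g\equiv\epsilon\pmod\theta$. For such ${\bf x}$, Step 3 shows that $D_u$ is jumping whenever $y_*+u\epsilon$ is a root of $\eta$.

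Suppose that $\nu_i\to\xi\in O$, that ${\bf x}_i\in R(\nu_i,\epsilon_i)$ with $\epsilon_i\ge\Lambda\rho_i$, and that $\nu_i[b'(\nu_i,{\bf x}_i)]$ has a limit of level $\ell$. By Proposition 2.4, $\xi\in\Gamma$, and $Z'$ has exactly one point over $\Delta_6$, which lies over $(x_\xi,y_\xi)$.

If $\epsilon_i=0$ infinitely often, then every $D_u$ is jumping for those $i$, contradicting (3.5). Otherwise the discs with $u=(y_j-y_*)/\epsilon_i$ are jumping. By (3.5) these $k$ values of $u$ have a common limit, and it is $0$ because their sum is $0$. Consequently
$$\rho_i/\epsilon_i\to0,\quad\text{and the point of $Z'$ over $\Delta_6$ is }(x,u)=(x_\xi,0).\tag{3.6}$$

In particular no such sequence has $\epsilon_i=\Lambda\rho_i$ for all $i$. Fix a metric on $\mathcal U_{n+m}$. By compactness, after shrinking $O$ there is $\delta_0>0$ such that the following holds for $\nu\in\mathcal M\cap O$ and $\epsilon=\Lambda\rho(\nu)$:

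**(3.7)** *For every ${\bf x}\in R(\nu,\epsilon)$, the distance from $\nu[b'(\nu,{\bf x})]$ to the closed set of points of level at least $\ell$ exceeds $\delta_0$.*

Since ${\bf x}$ ranges over a compact set, (3.7) is an open condition on $(\nu,\epsilon)$. It therefore also holds for some continuous function $\epsilon(\nu)$ on $\mathcal M\cap O$ with $\Lambda\rho(\nu)<\epsilon(\nu)\le1$.

*Step 5: cutting off.* Any triple $(\theta,y_*,\epsilon)$, with $\theta\in\Theta$, $y_*$ small and $0<\epsilon\le1$, defines a point of $P_{n+m}^+$ as follows. Take ${\bf x}$ from Lemma 3.1 and blow up as in Step 4. Mark the point
$$x=0,\qquad u=-y_*/(1-\theta(0)^d),$$
with the basis $\partial_x,\partial_u$ orthonormalised. When $\epsilon=1$ this is the unique point over $c$. The triple $(x^d,0,1)$ gives the standard blowup.

Choose cutoff functions $\psi_1,\psi_2$ with compact support in $O$, such that $\psi_2=1$ near $\Gamma_0$ and $\psi_1=1$ near ${\rm supp}\,\psi_2$. Define $(b',c')$ on $U\cap\mathcal M$ by the triple
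$$\big(\psi_1\theta+(1-\psi_1)x^d,\ \ \psi_1y_*,\ \ \psi_2\,\epsilon(\nu)+1-\psi_2\big).$$
The linear homotopy to $(x^d,0,1)$ proves (a).

Suppose that $b'$ has level $\ell$ at $\xi$. Then $\xi\notin\Gamma_0$ by (3.7). If $\xi\notin{\rm supp}\,\psi_2$, then $c'_\xi$ is the unique point over $c_\xi$, and (b) follows from Proposition 2.4. If $\xi\in{\rm supp}\,\psi_2$, then (3.6) applies and $y_*\to y_\xi$. So $c'_\xi$ lies in ${\rm supp}\,Z'_\xi$ exactly when $x_\xi=y_\xi=0$, as required. $\square$

## 4. Compactification of moduli spaces.

Proposition 3.2 needs a framed point which follows a bubble, and in general there is no such point over all of $\mathcal M$. The remedy is to keep the new centres near an auxiliary framed point $z$, and to move them to a bubble only over sets where there is no topological obstruction to doing so.

**Proposition 4.1.** *Let $(b,z)\colon\mathcal M\to P_n^+$ be continuous, with $b$ of level $\ell\neq0$. Then $b$ has a continuous lift $(b',z')\colon\mathcal M\to P_{n'}^+$ of smaller level, where $n'$ is bounded in terms of $n$ and $K$.*

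**Proof:** First apply Proposition 3.2 with $U=S$, $c=z$ and $\Gamma_0=\{\xi\in\Gamma(b):z_\xi\in{\rm supp}\,Z_\xi\}$. Unless the level has dropped, it can be assumed after renaming that $z_\xi\notin{\rm supp}\,Z_\xi$ throughout $\Gamma=\Gamma(b)$.

Let $s\le K$ be the number of points in a cycle of level $\ell$. Let $Q_n\to P_n^+$ be the bundle whose fibre over $(b,z)$ consists of the $s$-element subsets $T\subset X_b\setminus\{z\}$. The assignment $T_\xi={\rm supp}\,Z_\xi$ is a continuous lift of $(b,z)$ over $\Gamma$. Since the fibres are manifolds, it extends to a lift $\beta\colon U\to Q_n$ with relatively compact image, on a neighbourhood $U$ of $\Gamma$.

The manifold $Q_n$ is connected, of dimension $4n+8+4s$. By the Lusternik-Schnirelmann bound it is covered by $L=4n+9+4s$ open sets, each contractible in $Q_n$. Hence $\Gamma=\Gamma_1\cup\dots\cup\Gamma_L$, where each $\Gamma_l$ is compact and has an open neighbourhood $U_l\subset U$ satisfying (1) below.

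Now modify $(b,z)$ and $\beta$ in $L$ stages, adding $m$ blowups at each. The sets $\Gamma$, $\Gamma_l$, $U$ and $U_l$ are kept fixed, and after stage $j$ the following will hold.

1. The map $\beta$ has relatively compact image, and its restriction to each $U_l\cap\mathcal M$ is null-homotopic within a compact set.
2. If $b$ has level $\ell$ at $\xi$, then $\xi\in\Gamma\setminus(\Gamma_1\cup\dots\cup\Gamma_j)$ and $T_\xi={\rm supp}\,Z_\xi$.

To carry out stage $j$, write $Q$ for the current target of $\beta$. Let $\widehat Q\to Q$ be the bundle of framed points $c$ lying in $T$, which has compact fibres. Lift the null-homotopy in (1), starting from its constant end. This gives a framed point $c\in T$ over $U_j$, such that the resulting map $U_j\cap\mathcal M\to\widehat Q$ is null-homotopic within a compact set $A$. Enlarge $A$ to contain the preimages of all the compact sets in (1).

Take $\tau$ small enough for Proposition 3.2, and so small that, over $A$, the closed charts at $c$ and at $z$ contain no other point of $T\cup\{z\}$. Remove much smaller closed balls about the points of $T\cup\{z\}$. The ordered $m$-tuples of distinct points in what remains form a fibre bundle over $A$ with path-connected fibres. The centres of the standard blowups at $z$ and at $c$ are two sections of it. Their pull-backs to $U_j\cap\mathcal M$ are homotopic, since the map to $A$ is null-homotopic.

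Run this homotopy with a cutoff function. The result is a continuous choice of $m$ further blowups over all of $\mathcal M$. It is standard at $z$ outside a compact subset of $U_j$, and standard at $c$ on a neighbourhood $U'\subset U_j$ of $\Gamma_j$. Over $U'$, replace it by the blowup of Proposition 3.2, taking for $\Gamma_0$ the points of $\Gamma_j$ which still have level $\ell$. Lift $z$ and $T$ to the new surfaces, using $c'$ in place of $c$ over $U'$.

Property (2) follows from Propositions 2.4 and 3.2(b). By Proposition 3.2(a), and by reversing the homotopy just used, the new $\beta$ is homotopic over $U\cap\mathcal M$ to the composite of the old $\beta$ with the standard blowup at $z$. The marked points stay a definite distance apart during this homotopy, because their images in the old surfaces do. So the homotopy stays in a compact set, and (1) persists.

After stage $L$ no point has level $\ell$. $\square$

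Recall that the space $\overline{\mathcal M}$ of [B3] consists of pairs $(\widetilde X,\widetilde E)$ modulo common pull-back. Here $\widetilde X$ is a blowup of $X$, and $\widetilde E$ is a holomorphic structure on $\pi^*E_{\rm top}$, of degree $0$ if $b_1(X)$ is odd. It is required to have semi-stable direct image and to be quasi-stable for an open set of weights. A sequence converges if it has representatives which converge smoothly on a fixed underlying manifold.

**Theorem 4.2.** *Let $X$ be a compact complex surface and $E_{\rm top}$ a unitary bundle of any rank, satisfying (1.1). There are an integer $N$, bounded by a function of $C(E_{\rm top})$ alone, and a continuous map $b\colon\mathcal M\to P_N$, such that the closure $\widehat{\mathcal M}$ of $\{\nu[b(\nu)]:\nu\in\mathcal M\}$ in $\mathcal M_N$ has the following properties.*

1. *$\widehat{\mathcal M}$ is compact and metrisable. In particular, the Hermitian-Einstein connections on the bundles $\nu[b(\nu)]$ have uniformly bounded curvature.*
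2. *$\mathcal M$ is embedded in $\widehat{\mathcal M}$ as a dense open subset.*
3. *The identity of $\mathcal M$ extends to a continuous map from $\widehat{\mathcal M}$ onto the closure of $\mathcal M$ in $\mathcal U_0$, and to a continuous map $\widehat{\mathcal M}\to\overline{\mathcal M}$.*

**Proof:** Start with $n=0$ and a constant framed point of $X$. After at most $K(K+1)/2$ applications of Proposition 4.1 the level is zero. The resulting map $S\to\mathcal U_N$ then takes values in $\mathcal M_N$. Its image is compact and equals $\widehat{\mathcal M}$, which proves the first statement.

By Proposition 2.4, the map $S\to\mathcal U_0$ factors through $\widehat{\mathcal M}$. The factor is continuous, since $S\to\widehat{\mathcal M}$ is a quotient map, and it is a left inverse to $\nu\mapsto\nu[b(\nu)]$. If a limit of points $\nu_i[b(\nu_i)]$ maps to $\nu\in\mathcal M$, then $\nu_i\to\nu$ in $\mathcal M$, so by continuity that limit is $\nu[b(\nu)]$. Thus $\mathcal M$ is embedded as the preimage of the open set $\mathcal M\subset\mathcal U_0$. It is dense by definition.

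Finally, the points of $\mathcal M_N$ define points of $\overline{\mathcal M}$ by Lemma 1.2(b), and convergence in $\mathcal M_N$ implies convergence in $\overline{\mathcal M}$. $\square$

**Remark:** The space $\widehat{\mathcal M}$ depends on choices and is not claimed to be a manifold. The bound on $N$ is far larger than the bound obtained in [B2] for a single sequence, and the best bound is not determined here. Nothing is asserted when $b_1(X)$ is odd and (1.1) fails.

## 5. Two counterexamples.

The first example shows that $\overline{\mathcal M}$ cannot take the place of $\widehat{\mathcal M}$.

**Proposition 5.1.** *Suppose that $r\ge2$ and that $X$ carries an admissible stable bundle $E_0$ of charge $C-1$. Then $\overline{\mathcal M}$ is neither Hausdorff nor compact.*

**Proof:** Trivialise $E_0$ on a chart with coordinates $(x,y)$. For small $t$, let $X_{n,t}$ be obtained by blowing up in turn the points $x=(n-1)t,\dots,t,0$ of the proper transform of $y=0$. Let $L$ be the last exceptional curve. Define $E_{n,t}$ to be $\pi^*E_0$ away from $L$, and $\mathcal O(L)\oplus\mathcal O(-L)\oplus\mathcal O^{r-2}$ over the chart. It has the Chern classes of $\pi^*E_{\rm top}$, and $(\pi_*E_{n,t})^{**}=E_0$.

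By [B3, Proposition 3.4(d)], a bundle with stable direct image is stable for all small weights. So $E_{n,0}$ defines a class $\xi_n\in\overline{\mathcal M}$. This bundle is non-trivial on $L$, so $L$ must appear as a curve on every surface representing $\xi_n$. That requires all $n$ infinitely near points to be blown up. Hence $\xi_n$ has no representative with fewer than $n$ blowups.

For $t\ne0$, the bundle $E_{n,t}$ is a pull-back of $E_{1,0}$ and represents $\xi_1$. By the implicit function theorem, its Hermitian-Einstein connection converges to that of $E_{n,0}$ as $t\to0$. The constant sequence $\xi_1$ therefore converges to every $\xi_n$, and $\overline{\mathcal M}$ is not Hausdorff.

The classes representable with at most $n$ blowups form an open set. Indeed, a $(-1)$-curve on which a bundle is trivial persists, with this property, under small deformations, and can then be blown down. These open sets cover $\overline{\mathcal M}$, and the classes $\xi_n$ show that there is no finite subcover. $\square$

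The proposition applies to $X=\mathbb P_2$ with $r=2$, $c_1=-1$, $c_2=2$ and $E_0=T_{\mathbb P_2}(-2)$, where all the hypotheses of [B3, Theorem 6.4] hold. The classes $\xi_n$ also contradict the uniform bound of [B3, Proposition 6.3]. The results of that paper used above do not depend on these two statements.

The second example shows that the choice of blowups cannot be made within complex geometry.

**Proposition 5.2.** *Let $X$ be a projective K3 surface with ${\rm Pic}\,X=\mathbb ZH$, and take $r=3$, $c_1=H$ and $c_2$ large. For no $N$ is there a holomorphic map $b\colon\mathcal M\to P_N$ for which the points $\nu[b(\nu)]$ have compact closure in $\mathcal M_N$.*

**Proof:** By [O], the moduli space $M$ of stable torsion-free sheaves is an irreducible symplectic projective manifold, here of dimension greater than $2$. Thus every non-zero holomorphic $2$-form on $M$ is non-degenerate. The quotients of length $l$ of an $r$-bundle have $(r+1)l$ moduli [HL, Theorem 6.A.1], while lowering $c_2$ by $l$ lowers $\dim M$ by $2rl$. So $M\setminus\mathcal M$ has codimension at least $r-1=2$.

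Each centre of a holomorphic $b$ gives a holomorphic map $\mathcal M\to X$, which extends to a rational map on $M$. The pull-back of the symplectic form of $X$ extends over $M$ and is degenerate, so it vanishes. All the centres therefore lie over one fixed curve in $X$. Semi-stable bundles with these invariants are stable. By the proof of Proposition 2.4, compactness of the closure would then force every weak limit $(E,Z)$ of points of $\mathcal M$ to have $Z$ supported on that curve.

Choose a point $p$ off the curve and an admissible stable bundle $E_0$ of charge $C-1$. The kernel of a surjection $E_0\to\mathbb C_p$ is a limit in $M$ of bundles $\nu_i\in\mathcal M$. These converge to $E_0$ away from $p$, with relative second Chern number $1$ at $p$. By Lemmas 2.2 and 2.3 their weak limit is $(E_0,p)$, a contradiction. $\square$

## REFERENCES

[B1] N. P. Buchdahl, "Hermitian-Einstein connections and stable vector bundles over compact complex surfaces", *Math. Ann.* 280 (1988) 625–648.

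[B2] N. P. Buchdahl, "Sequences of stable bundles over compact complex surfaces", *J. Geom. Anal.* 9 (1999) 391–428; arXiv:alg-geom/9505005.

[B3] N. P. Buchdahl, "Blowups and gauge fields", *Pacific J. Math.* 196 (2000) 69–111; arXiv:alg-geom/9505006.

[BTT] N. Buchdahl, A. Teleman and M. Toma, "A continuity theorem for families of sheaves on complex surfaces", arXiv:1612.09451.

[D] S. K. Donaldson, "Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles", *Proc. Lond. Math. Soc.* 50 (1985) 1–26.

[DK] S. K. Donaldson and P. B. Kronheimer, *The Geometry of Four-Manifolds* (Oxford University Press, 1990).

[H] J. Hurtubise, "Instantons and jumping lines", *Commun. Math. Phys.* 105 (1986) 107–122.

[HL] D. Huybrechts and M. Lehn, *The Geometry of Moduli Spaces of Sheaves* (Vieweg, Braunschweig, 1997).

[K] S. L. Kleiman, "Multiple-point formulas I: Iteration", *Acta Math.* 147 (1981) 13–49.

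[MTT] D. Markushevich, A. S. Tikhomirov and G. Trautmann, "Bubble tree compactification of moduli spaces of vector bundles on surfaces", arXiv:1110.6525.

[O] K. G. O'Grady, "The weight-two Hodge structure of moduli spaces of sheaves on a K3 surface", *J. Algebraic Geom.* 6 (1997) 599–644.

[T] N. V. Timofeeva, "On a new compactification of the moduli of vector bundles on a surface", *Sb. Math.* 199 (2008) 1051–1070.

[U1] K. K. Uhlenbeck, "Connections with $L^p$ bounds on curvature", *Commun. Math. Phys.* 83 (1982) 31–42.

[U2] K. K. Uhlenbeck, "Removable singularities in Yang-Mills fields", *Commun. Math. Phys.* 83 (1982) 11–29.
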